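\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\numberwithin{equation}{section}

\title{Linear evolution equations with arbitrary nonlocal data}
\author{Claude}
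\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a linear evolution equation of any spatial order $n\geq2$, with smooth complex coefficients, on a finite interval. In place of boundary values we prescribe $n$ weighted averages of the solution, and the weights may be arbitrary distributions. We give necessary and sufficient conditions for uniqueness and for well-posedness in the class of smooth functions, and we solve every well-posed problem by a contour integral. It follows that well-posedness can be read from the eigenvalues, that it depends only on the singularities of the weights, and that it implies completeness of the root functions. For constant coefficients and weights of bounded variation, the criterion reduces, outside a borderline case, to a question about the zeros of two explicit functions. This gives sharp thresholds for the linear Schr\"odinger and Airy equations, and answers a question of Miller and Smith on the reach of the Fokas transform method.
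\end{abstract}

\section{Introduction}

A sensor of finite width cannot report the value of a field $q$ at a point. It reports an average $\int_0^1K(x)q(x,t)\D x$, weighted by its sensitivity $K$. Suppose that $q$ obeys a known evolution equation, that its initial state is known, and that several sensors are read continuously. Which families of sensors determine $q$? Which can take over the role of boundary conditions, so that every set of readings comes from exactly one solution? Miller and Smith~\cite{MS} showed that, for the heat equation with a Neumann condition at $x=1$, one may use any weight of bounded variation that is continuous and nonzero at $0$. We answer both questions for equations of every order and for all weights.

Let $n\geq2$, and let
\[
	P=\sum_{l=0}^na_l(x)\partial_x^l,\qquad a_l\in C^\infty([0,1];\C),\qquad a_n\mbox{ nowhere zero}.
\]
Let $K_1,\ldots,K_n$ be distributions on $\R$ supported in $[0,1]$, that is, continuous linear functionals on $C^\infty[0,1]$. Write $\KK\phi=(\langle K_j,\phi\rangle)_{j=1}^n$. We seek $q\in C^\infty([0,1]\times[0,T])$ satisfying the initial-nonlocal value problem
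\begin{subequations}\label{eqn:INVP}
\begin{align}
	[\partial_t-P]q(x,t)&=0 & (x,t)&\in[0,1]\times[0,T],\label{eqn:PDE}\\
	q(x,0)&=q_0(x) & x&\in[0,1],\\
	\KK q(\cdot,t)&=g(t) & t&\in[0,T].
\end{align}
\end{subequations}
Boundary, multipoint and integral conditions are all of this form. Smooth data are \emph{compatible} if $\KK P^lq_0=g^{(l)}(0)$ for all $l\geq0$, as they must be if a solution exists. The problem is \emph{well-posed} if it has exactly one solution for all compatible smooth data, and \emph{ill-posed} otherwise.

Such problems go back to Cannon~\cite{Can}. For constant coefficients and two-point boundary conditions, well-posedness was studied through the Fokas transform method in~\cite{FP,Pel,Smi12}. Pelloni and Smith~\cite{PS} represented the solutions of multipoint problems that are assumed to be well-posed. They gave sufficient conditions at second order, and left the characterisation of the well-posed problems open. Normatov and Smith~\cite{NS} represented the solution of the Airy equation with two boundary conditions and one weight of the kind used in~\cite{MS}. A separate line of work treats the spatial operator, and obtains resolvent estimates or basis properties when the weights are suitably regular and nondegenerate at the endpoints; see Shkalikov~\cite{Shk}, Galakhov~\cite{Gal}, Darovskaya and Skubachevskii~\cite{DS}, and Bayrash and Skubachevskii~\cite{BS}. We know of no earlier necessary and sufficient condition on general weights. In~\cite[remark~3.3]{MS} it was asked whether the failure of certain integrands to decay obstructs the Fokas method for other equations, such as the linear Schr\"odinger equation. It was suggested there that adding $\delta_0$ to the weight should remove the difficulty.

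We have three aims. The first is to characterise uniqueness and well-posedness for problem~\eqref{eqn:INVP}. The second is to show that every well-posed problem is solved by a contour integral, so that lack of decay is never an obstruction. The third is to turn the characterisation into explicit conditions on the weights.

Let $y=(y_1,\ldots,y_n)$ be the solutions of $Py_k=sy_k$ with $y_k^{(l-1)}(0)=\delta_{kl}$ for $1\leq l\leq n$, and put
\[
	M(s)=\big[\langle K_j,y_k(\cdot,s)\rangle\big]_{j,k=1}^n,\qquad\Delta(s)=\det M(s).
\]
The zeros of the entire function $\Delta$ are the \emph{eigenvalues}, and we count them by their orders. Let $v(x,s;\phi)$ solve $(s-P)v=\phi$ with zero Cauchy data at $x=0$. For $\gamma\in\C^n$ put
\[
	\zeta(x,s;\phi,\gamma)=\Delta(s)v+y\operatorname{adj}(M(s))(\gamma-\KK v).
\]
When $\Delta(s)\neq0$, the ratio $u=\zeta/\Delta$ is the unique solution of $(s-P)u=\phi$, $\KK u=\gamma$.

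We shall meet the Petrovsky condition
\begin{equation}\label{eqn:P}
	\Re\big[a_n(x)(i\xi)^n\big]\leq0\qquad\mbox{for all }x\in[0,1],\ \xi\in\R.
\end{equation}
The equation is \emph{dissipative} if this inequality is strict for all $\xi\neq0$. Let $\alpha_1(x),\ldots,\alpha_n(x)$ be the smooth roots of $a_n(x)\alpha^n=1$. Under~\eqref{eqn:P} none of them is ever imaginary, so we may set $\eta_k=1$ if $\Re\alpha_k>0$ and $\eta_k=0$ if $\Re\alpha_k<0$. Define
\[
	\kappa=\sum_{k=1}^n\eta_k\int_0^1\alpha_k(x)\D x,\qquad\Omega_A=\{s\in\C:\Re s\geq A\log(2+|\Im s|)\}\quad(A\geq2).
\]
For example, $\kappa=1$ for the heat equation. Let $\Gamma_A$ be the boundary of $\Omega_A$, oriented upwards. We write $s^{1/n}$ for the principal root and $\LL$ for the Laplace transform.

\begin{thm}\label{thm:Main}
Let $P$ and $K_1,\ldots,K_n$ be as above.
\begin{enumerate}
\item[(i)] If $\Delta\not\equiv0$, then problem~\eqref{eqn:INVP} has at most one solution. If $\Delta\equiv0$, then zero data admit nonzero solutions, and some compatible data admit no solution.
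\item[(ii)] Problem~\eqref{eqn:INVP} is well-posed if and only if~\eqref{eqn:P} holds and, for some $A$,
\begin{equation}\label{eqn:D}
	|\Delta(s)|\geq|s|^{-A}\big|\exp(\kappa s^{1/n})\big|\qquad\mbox{for all }s\in\Omega_A.
\end{equation}
\item[(iii)] Suppose the problem is well-posed, and extend $g$ smoothly to $[0,\infty)$ with compact support. If $A$ is large enough, then for all sufficiently large integers $L$,
\begin{equation}\label{eqn:Sol}
	q(x,t)=\sum_{l<L}\frac{t^l}{l!}P^lq_0(x)+\frac1{2\pi i}\int_{\Gamma_A}\re^{st}\,\frac{\zeta\big(x,s;P^Lq_0,\LL g^{(L)}(s)\big)}{s^L\Delta(s)}\D s.
\end{equation}
The integral converges absolutely and uniformly on $[0,1]\times[0,T]$.
\end{enumerate}
\end{thm}

Neither $T$ nor the lower order coefficients of $P$ appear on the right of~\eqref{eqn:D}. For constant coefficients, the solution takes the form familiar from the Fokas method.

\begin{cor}\label{cor:Fokas}
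Let $P=-\omega(-i\partial_x)$, where $\omega$ is a polynomial whose real part is bounded below on $\R$, and suppose the problem is well-posed. Extend $q_0$ to an element of $C_c^\infty(\R)$, with Fourier transform $\hat q_0$, and put
\[
	q_\R(x,t)=\frac1{2\pi}\int_{-\infty}^\infty\re^{i\la x-\omega(\la)t}\hat q_0(\la)\D\la.
\]
Extend $h=g-\KK q_\R$ smoothly from $[0,T]$ to $[0,\infty)$ with compact support. Then, for large $A$,
\[
	q(x,t)=q_\R(x,t)+\frac1{2\pi i}\int_{\partial D}\re^{i\la x-\omega(\la)t}\,
	\frac{\det[\LL h(-\omega(\la)),\kk(\la_2),\ldots,\kk(\la_n)]}{\det[\kk(\la),\kk(\la_2),\ldots,\kk(\la_n)]}\,\omega'(\la)\D\la.
\]
Here $\kk(\la)=\KK\re^{i\la x}$, the numbers $\la_2,\ldots,\la_n$ are the other points at which $\omega$ takes the value $\omega(\la)$, and $D=\{\la:-\omega(\la)\in\Omega_A\}$ has positively oriented boundary.
\end{cor}

The next corollary bears on the spectral theory called for in~\cite[remark~3.4]{MS}. Let $X$ be the space of $\phi\in C^\infty[0,1]$ with $\KK P^l\phi=0$ for all $l\geq0$. A \emph{root function} is an element of $X$ annihilated by a power of $P-s$, for some $s\in\C$.

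\begin{cor}\label{cor:Structure}
Fix $P$.
\begin{enumerate}
\item[(i)] Two families of weights with the same eigenvalues are both well-posed or both ill-posed.
\item[(ii)] Well-posedness is unaffected by adding to each $K_j$ an element of $C^\infty(\R)$ supported in $[0,1]$. If the equation is dissipative, it is also unaffected by adding distributions with compact support in $(0,1)$.
\item[(iii)] If the problem is well-posed, the span of the root functions is dense in $X$ in the $C^\infty$ topology.
\end{enumerate}
\end{cor}

Thus a dissipative equation feels the weights only at the endpoints. A dispersive equation also feels their interior singularities, and theorem~\ref{thm:BV} describes how. For instance, take the problem of~\cite{MS} with the Schr\"odinger equation in place of the heat equation, and let $K$ be real and piecewise $C^1$. The problem is well-posed if the moduli of the interior jumps of $K$ sum to less than $|K(0)|$. If they sum to more, it is ill-posed for almost every position of the jumps.

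\subsubsection*{Layout of paper}

Section~\ref{sec:Overview} outlines the method and states two lemmata, which are proved in appendix~\ref{sec:App}. Section~\ref{sec:Unique} proves part~(i) of theorem~\ref{thm:Main}. Section~\ref{sec:Exist} proves parts~(ii) and~(iii) and both corollaries. In section~\ref{sec:Multi} we evaluate the criterion for constant coefficients, with multipoint conditions or weights of bounded variation. Section~\ref{sec:Examples} treats the heat, Schr\"odinger and Airy equations.

\section{Overview of the method}\label{sec:Overview}

We follow the three stages described in~\cite{MS}, but we parametrise by the temporal spectral variable $s$. This allows variable coefficients, and it avoids any manipulation of the weights.

\begin{description}
\item[Stage 1] A time transform of a hypothetical solution gives the global relation. It involves the data, the unknown boundary values, and the unknown state $q(\cdot,T)$.
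\item[Stage 2] Cramer's rule gives the Dirichlet-to-Neumann map. In earlier work, the terms containing $q(\cdot,T)$ are removed by Jordan's lemma, which calls for decay and so for hypotheses on the weights. We use only that these terms are entire of order less than $1$. Arguments of this type were used for abstract Cauchy problems by Lyubich~\cite{Lyu}.
\item[Stage 3] We verify formula~\eqref{eqn:Sol}. It is a contour integral of the kind used by Rasulov~\cite{Ras}, applied to $\partial_t^Lq$, so that polynomial growth of $\zeta/\Delta$ is harmless. Conversely, we show that well-posedness forces polynomial growth. The link between polynomial resolvent bounds and logarithmic regions is due to Chazarain~\cite{Cha}.
\end{description}

Throughout, $\|\cdot\|_m$ is the $C^m$ norm, and we fix $m_0$ with $|\KK\phi|\leq C\|\phi\|_{m_0}$. The first lemma converts bounds on the inverse of the spatial problem into bounds on $\Delta$, and back, whatever the weights.

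\begin{lem}\label{lem:Basis}
Suppose~\eqref{eqn:P} holds. There is an $R\geq1$ such that, for $\Re s\geq0$ and $|s|\geq R$, there are a basis $w=(w_1,\ldots,w_n)$ of solutions of $Pw_k=sw_k$ and a linear operator $G$ on $C^\infty[0,1]$ with $(s-P)G\phi=\phi$. Both are independent of the weights, and the following hold uniformly in $s$.
\begin{enumerate}
\item[(a)] $\|w_k\|_m\leq C_m|s|^m$ and $\|G\phi\|_m\leq C_m|s|^m\|\phi\|_m$ for each $m$.
\item[(b)] $|c|\leq C\|wc\|_n$ for all $c\in\C^n$.
\item[(c)] $|\det\KK w|\asymp|s|^{(n-1)/2}\,|\Delta(s)\exp(-\kappa s^{1/n})|$.
\item[(d)] If the equation is dissipative, each derivative of $w_k$ decays faster than any power of $|s|$ on compact subsets of $(0,1)$.
\end{enumerate}
\end{lem}

The second lemma shows that no choice of side conditions can repair a failure of~\eqref{eqn:P}. It is a local form of the theorem of Lax and Mizohata~\cite{Lax,Miz}.

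\begin{lem}\label{lem:LM}
Suppose that, for some $C$ and $m$, every $q_0\in C^\infty[0,1]$ is the initial value of some smooth solution of~\eqref{eqn:PDE} with $\|q\|_0\leq C\|q_0\|_m$. Then~\eqref{eqn:P} holds.
\end{lem}

\section{Uniqueness}\label{sec:Unique}

\subsection{Global relation (stage 1)}

Let $q$ solve problem~\eqref{eqn:INVP}. For a function $\psi$ of time, write $\tilde\psi(s)=\int_0^T\re^{s(T-t)}\psi(t)\D t$. Integration by parts gives
\[
	(s-P)\tilde q=\re^{sT}q_0-q(\cdot,T),\qquad\KK\tilde q=\tilde g.
\]
Let $c(s)$ be the vector of Cauchy data of $\tilde q(\cdot,s)$ at $x=0$. With $v=v(\cdot,s;\re^{sT}q_0-q(\cdot,T))$, we have $\tilde q=v+yc$, and so we obtain the \emph{global relation}
\begin{equation}\label{eqn:GR}
	M(s)c(s)=\tilde g(s)-\KK v,\qquad s\in\C.
\end{equation}

For fixed $\phi$, the functions $y_k$ and $v(\cdot,s;\phi)$ are entire in $s$. Each solves a first order system whose coefficients are $\OO(|s|^{1/n})$ for $|s|\geq1$, namely system~\eqref{eqn:System} below. Gronwall's inequality and differentiation of the equation give
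\begin{equation}\label{eqn:Growth}
	\|y_k(\cdot,s)\|_m+\|v(\cdot,s;\phi)\|_m\leq C_m\exp(C|s|^{1/n}).
\end{equation}
Let $\mathcal A$ be the ring of entire functions of order at most $1/n$. It contains the entries of $M$, and hence $\Delta$. For fixed $\phi$ and $x$, it also contains $\zeta(x,\cdot;\phi,0)$ and the entries of $\KK v(\cdot,s;\phi)$.

\subsection{Nonlocal Dirichlet-to-Neumann map (stage 2)}

We use the standard fact that a quotient of elements of $\mathcal A$, if it is entire, belongs to $\mathcal A$~\cite{Lev}. It has the following consequence for $\psi\in C[0,T]$:
\begin{equation}\label{eqn:PL}
	\mbox{if }f\in\mathcal A,\ f\not\equiv0\mbox{ and }f\tilde\psi\in\mathcal A,\mbox{ then }\psi=0.
\end{equation}
Indeed, $\tilde\psi$ then has order less than $1$, and it is bounded on the imaginary axis. By the theorems of Phragm\'en--Lindel\"of and Liouville it is constant. It tends to $0$ as $s\to-\infty$, so $\psi=0$.

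Multiplying~\eqref{eqn:GR} by $\operatorname{adj}M$ gives
\[
	\Delta(s)\tilde q(x,s)=\zeta\big(x,s;\re^{sT}q_0-q(\cdot,T),\tilde g(s)\big).
\]
For zero data the right side belongs to $\mathcal A$. If $\Delta\not\equiv0$, then~\eqref{eqn:PL} gives $q(x,\cdot)=0$ for each $x$. This proves uniqueness.

Now suppose $\Delta\equiv0$. Apply Cramer's rule to a largest minor of $M$ that is not identically zero. This gives a column $c(s)$ and a row $e(s)$, neither identically zero, with $Mc=0$ and $eM=0$. Their entries are constants or, up to sign, minors of $M$. Choose $\psi\in C_c^\infty(0,T)$, not zero, in the Gevrey class of order $3/2$, so that $|\psi^{(l)}|\leq C^{l+1}l^{3l/2}$.

To disprove uniqueness we adapt Tychonoff's series~\cite{Tyc}. Write $y(x,s)c(s)=\sum_lY_l(x)s^l$. Comparing coefficients gives $PY_0=0$, $PY_l=Y_{l-1}$ and $\KK Y_l=0$. By~\eqref{eqn:Growth} and Cauchy's estimate on $|s|=l^n$, we have $\|Y_l\|_m\leq C_m\re^{Cl}l^{-nl}$. Since $n>3/2$, the series
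\[
	q(x,t)=\sum_{l\geq0}Y_l(x)\psi^{(l)}(t)
\]
converges in $C^\infty$, and it solves problem~\eqref{eqn:INVP} with zero data. It is not zero, because its Laplace transform is $yc\,\LL\psi$.

To disprove existence, choose $j$ with $e_j\not\equiv0$. Take $q_0=0$, $g_j=\psi$, and all other components of $g$ zero. These data are compatible. If they had a solution, multiplying~\eqref{eqn:GR} by $e$ would give $e_j\tilde\psi=e\,\KK v(\cdot,s;-q(\cdot,T))\in\mathcal A$, contrary to~\eqref{eqn:PL}. This proves theorem~\ref{thm:Main}(i).

\begin{rmk}
The last two arguments apply equally to a rectangular matrix $M$. With fewer than $n$ conditions uniqueness always fails, and with more than $n$ existence always fails. So nothing is lost by prescribing exactly $n$.
\end{rmk}

\section{Existence (stage 3)}\label{sec:Exist}

\subsection{Sufficiency of the criterion}

Assume~\eqref{eqn:P} and~\eqref{eqn:D}. Inequality~\eqref{eqn:D} persists when $A$ is increased, so we may suppose $|s|\geq R$ on $\Omega_A$. There, lemma~\ref{lem:Basis} shows that $\KK w$ has entries $\OO(|s|^{m_0})$ and that $|\det\KK w|\geq c|s|^{-A}$. Since
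\[
	\zeta(\cdot,s;\phi,\gamma)/\Delta(s)=G\phi+w(\KK w)^{-1}(\gamma-\KK G\phi),
\]
we obtain, with $N=A+nm_0$,
\begin{equation}\label{eqn:Res}
	\|\zeta(\cdot,s;\phi,\gamma)/\Delta(s)\|_m\leq C_m|s|^{N+m}\big(\|\phi\|_{m+m_0}+|\gamma|\big),\qquad s\in\Omega_A.
\end{equation}

Let the data be compatible, and put $u_L=\zeta(\cdot,s;P^Lq_0,\LL g^{(L)})/\Delta$. This function is holomorphic near $\Omega_A$, and $\LL g^{(L)}$ is bounded for $\Re s\geq0$. On $\Gamma_A$ and to its left, $|\re^{st}|\leq(2+|\Im s|)^{AT}$. Hence, if $L\geq N+AT+m+2$, the integral
\[
	r_L(x,t)=\frac1{2\pi i}\int_{\Gamma_A}\re^{st}s^{-L}u_L(x,s)\D s
\]
converges absolutely in $C^m([0,1]\times[0,T])$. Take $m\geq n+m_0$, so that $\partial_t-P$ and $\KK$ may be applied under the integral sign.

At $t=0$ the integrand is $\OO(|s|^{-2})$ throughout $\Omega_A$, so $r_L(\cdot,0)=0$ by Cauchy's theorem. Next we use $(s-P)u_L=P^Lq_0$ and $\KK u_L=\LL g^{(L)}$. In each of the resulting integrals, $\Gamma_A$ may be moved left to a vertical line in the right half plane. Laplace inversion then gives
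\[
	[\partial_t-P]r_L=\frac{t^{L-1}}{(L-1)!}P^Lq_0,\qquad\KK r_L=g(t)-\sum_{l<L}\frac{t^l}{l!}g^{(l)}(0).
\]
By compatibility, the right side of~\eqref{eqn:Sol} therefore satisfies all three equations~\eqref{eqn:INVP}.

It remains to prove smoothness. We have
\begin{equation}\label{eqn:Rec}
	su_L=P^Lq_0+u_{L+1},
\end{equation}
because $s-P$ maps both sides to $sP^Lq_0$, and $\KK$ maps both to $s\LL g^{(L)}=g^{(L)}(0)+\LL g^{(L+1)}$. Hence $r_L=t^LP^Lq_0/L!+r_{L+1}$. So the right side of~\eqref{eqn:Sol} is independent of $L$, and it belongs to every $C^m$. Uniqueness holds by section~\ref{sec:Unique}. This proves sufficiency in theorem~\ref{thm:Main}(ii), together with formula~\eqref{eqn:Sol}.

\subsection{Necessity of the criterion}

Suppose the problem is well-posed. The smooth solutions of~\eqref{eqn:PDE} form a Fr\'echet space, and so do the compatible data. The map $q\mapsto(q(\cdot,0),\KK q)$ is a continuous bijection between them. By the open mapping theorem, there are $C$ and $m$ such that every smooth solution of~\eqref{eqn:PDE} satisfies
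\begin{equation}\label{eqn:APE}
	\|q\|_n\leq C\big(\|q(\cdot,0)\|_m+\|\KK q\|_m\big).
\end{equation}

Given $q_0\neq0$, Borel's lemma provides a compatible $g$. Let $g_*$ be its Taylor polynomial of degree $m$ at $0$, and let $\chi$ be a cutoff equal to $1$ near $0$. Then $g_*+(g-g_*)\chi(t/\epsilon)$ is also compatible, and it tends to $g_*$ in $C^m$ as $\epsilon\to0$. So we can arrange that $\|g\|_m\leq C\|q_0\|_{m_0+nm}$. By~\eqref{eqn:APE} and lemma~\ref{lem:LM}, condition~\eqref{eqn:P} holds.

Lemma~\ref{lem:Basis} is now available. Apply~\eqref{eqn:APE} to $q=\re^{st}wc$, where $c\in\C^n$. Parts~(a) and~(b) of the lemma give
\[
	\re^{T\Re s}|c|\leq C|s|^m\big(|c|+\re^{T\Re s}|(\KK w)c|\big).
\]
For large $A$ we have $C|s|^m\re^{-T\Re s}\leq\frac12$ throughout $\Omega_A$. On that set $|c|\leq2C|s|^m|(\KK w)c|$ for all $c$, so $|\det\KK w|\geq(2C|s|^m)^{-n}$. By part~(c), inequality~\eqref{eqn:D} holds after a further increase of $A$. The proof of theorem~\ref{thm:Main} is complete.

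\begin{proof}[Proof of corollary~\ref{cor:Fokas}]
The function $q_\R$ is a smooth solution of~\eqref{eqn:PDE} with initial value $q_0$. So $q-q_\R$ is the solution with data $(0,h)$, and $h$ vanishes to infinite order at $0$. Hence $s^{-L}\LL h^{(L)}=\LL h$, which decays faster than any power for $\Re s\geq0$. Formula~\eqref{eqn:Sol} becomes
\[
	q-q_\R=\frac1{2\pi i}\int_{\Gamma_A}\re^{st}u\D s,\qquad u=\frac{\zeta(x,s;0,\LL h)}{\Delta(s)}=\sum_{k=1}^nc_k(s)\re^{i\la_kx}.
\]
Here the $\la_k$ are the roots of $\omega(\la)=-s$, whose mutual distances are of order $|s|^{1/n}$, and $c_k$ is found from $\sum_kc_k\kk(\la_k)=\LL h$ by Cramer's rule. Inverting a Vandermonde matrix bounds each term of the sum by $C\|u\|_{n-1}$. By~\eqref{eqn:Res}, we may integrate the terms separately. For large $A$, the boundary $\partial D$ consists of $n$ curves, and $s=-\omega(\la)$ maps each of them bijectively onto $\Gamma_A$, reversing orientation. This change of variables gives the stated formula.
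\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:Structure}]
(i) If $\Delta\not\equiv0$, it has order less than $1$. By Hadamard's theorem its zeros determine it up to a constant factor, and a constant is absorbed in~\eqref{eqn:D} by increasing $A$.

(ii) We may assume~\eqref{eqn:P}. By lemma~\ref{lem:Basis}(c), the criterion says that $|\det\KK w|$ is bounded below by a power of $|s|$ on some $\Omega_A$. The entries of $\KK w$ are polynomially bounded, so it suffices to show that they change by rapidly decaying amounts. Let $P^{\mathsf t}$ be the transpose of $P$. If $\psi\in C^\infty(\R)$ is supported in $[0,1]$, then for every $l$,
\[
	\int_0^1\psi w_k\D x=s^{-l}\int_0^1\big((P^{\mathsf t})^l\psi\big)w_k\D x=\OO(|s|^{-l}).
\]
In the dissipative case, apply lemma~\ref{lem:Basis}(d).

(iii) Let $\phi\in X$ and $u(s)=\zeta(\cdot,s;\phi,0)/\Delta(s)$. Since $\KK u=0$ and $Pu=su-\phi$, this meromorphic function takes values in $X$, and the coefficients of its principal parts are root functions. Let $\ell$ be a continuous functional on $C^\infty[0,1]$ that annihilates all root functions. Then $\ell(u)$ is entire, so it belongs to $\mathcal A$ and has order at most $1/2$. Iterating~\eqref{eqn:Rec} with data $(\phi,0)$ and using~\eqref{eqn:Res}, we find $\ell(u)=s^{-1}\ell(\phi)+\OO(|s|^{-2})$ on $\Omega_A$. In particular $\ell(u)$ is bounded on $|\arg s|\leq\pi/4$. The complementary sector has opening less than $2\pi$, so $\ell(u)$ is bounded there too, by the Phragm\'en--Lindel\"of theorem. Hence $\ell(u)\equiv0$ and $\ell(\phi)=0$. The Hahn--Banach theorem finishes the proof.
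\end{proof}

\begin{rmk}
It is not enough that the eigenvalues avoid $\Omega_A$. For the heat equation with $q(\frac12,t)$ and $q_x(1,t)$ prescribed, $\Delta(s)=\cosh(\frac12s^{1/2})$. All eigenvalues are negative, but they are too sparse for~\eqref{eqn:D} to hold.
\end{rmk}

\begin{rmk}
We have worked with smooth compatible data. The existence proof uses only finitely many derivatives to produce a $C^m$ solution, but we have not sought the least number. For its particular problem, \cite{MS} admits rougher data.
\end{rmk}

\section{Relation with multipoint problems}\label{sec:Multi}

In this section $P$ has constant coefficients and satisfies~\eqref{eqn:P}. Multiplying $q$ and the weights by exponentials, we may assume $a_{n-1}=0$. For large $|\sigma|$, the roots of $\sum_la_l\mu^l=\sigma^n$ are then convergent Laurent series $\mu_k=\alpha_k\sigma+\OO(|\sigma|^{-1})$.

\subsection{Leading parts of the weights}

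Let $r_j$ be an integer and $\nu_j$ a finite complex measure on $[0,1]$. We say that $K_j$ has \emph{leading part} $(r_j,\nu_j)$ if
\begin{equation}\label{eqn:Lead}
	\langle K_j,\re^{\mu x}\rangle=\mu^{r_j}\left[\int\re^{\mu x}\D\nu_j(x)+o(1+|\re^\mu|)\right]\qquad\mbox{as }|\mu|\to\infty.
\end{equation}
The functional $\phi\mapsto\sum_{l\leq r}\int\phi^{(l)}\D\nu^{l}$ has leading part $(r,\nu^{r})$. This covers all boundary and multipoint conditions. A function $K$ of bounded variation, extended by zero, has leading part $(-1,-\mathrm dK)$. By the Riemann--Lebesgue lemma, the absolutely continuous part of $\nu_j$ may be discarded. So a piecewise $C^1$ weight has the same leading part as a step function, and $\nu_j$ is then a multipoint functional.

Define
\[
	\EE(\sigma)=\det\big[\sigma^{-r_j}\langle K_j,\re^{\mu_k(x-\eta_k)}\rangle\big],\qquad\theta=\det\big[\alpha_k^{r_j}\nu_j(\{\eta_k\})\big].
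\]
We have $\det[\langle K_j,\re^{\mu_kx}\rangle]=\Delta(\sigma^n)\prod_{k<l}(\mu_l-\mu_k)$ and $\sum_k\eta_k\mu_k=\kappa\sigma+o(1)$. Thus the large zeros of $\EE$ are the $n$th roots of the large eigenvalues. Moreover, the problem is well-posed if and only if, for some $A$,
\begin{equation}\label{eqn:DE}
	|\EE(s^{1/n})|\geq|s|^{-A}\qquad\mbox{on }\Omega_A.
\end{equation}

The right half plane in $s$ corresponds to the sector $S=\{|\arg\sigma|\leq\pi/2n\}$. Near its two edges we write $\sigma=\re^{\pm i\pi/2n}z$, and we call $\mp\Im z$ the \emph{depth} of $z$. The depth is positive inside $S$. Put $\beta_k^\pm=\re^{\pm i\pi/2n}\alpha_k$, and call the root $\alpha_k$ \emph{oscillatory} on an edge if the corresponding $\beta_k^\pm$ is imaginary. Define the \emph{edge functions}
\[
	F_\pm(z)=\det\big[\alpha_k^{r_j}f_{jk}^\pm(z)\big],\qquad
	f_{jk}^\pm(z)=\begin{cases}\int\re^{\beta_k^\pm z(x-\eta_k)}\D\nu_j(x)&\mbox{if }\Re\beta_k^\pm=0,\\ \nu_j(\{\eta_k\})&\mbox{otherwise.}\end{cases}
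\]
Let $b$ be the supremum of the real numbers $d$ for which $F_+$ or $F_-$ has a sequence of zeros with $\Re z\to+\infty$ and depth tending to $d$. Put $b=-\infty$ if there is no such $d$.

If the $\nu_j$ are purely atomic, then $F_\pm$ are almost periodic exponential sums. In that case, for $\theta\neq0$, the number $b$ is simply the supremum of the depths of their zeros. This follows by translating a zero by large almost periods and applying Hurwitz's theorem.

\subsection{The criterion for weights with leading parts}

\begin{thm}\label{thm:BV}
Suppose each $K_j$ has a leading part.
\begin{enumerate}
\item[(i)] If $\theta\neq0$, the problem is well-posed if and only if some $\Omega_A$ contains no eigenvalue.
\item[(ii)] If $\theta\neq0$, the problem is well-posed when $b<0$ and ill-posed when $b>0$. In particular, it is well-posed if the equation is dissipative.
\item[(iii)] Suppose $P=a_n\partial_x^n$, and each $K_j$ is either a step function or a finite linear combination of point values of one derivative. Take the leading parts given above. Then the problem is well-posed if and only if $\theta\neq0$ and $b\leq0$.
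\item[(iv)] Suppose $n$ is even, $a_n$ is imaginary, $\theta\neq0$, and the $\nu_j$ are purely atomic. Then $b\leq0$ if and only if all zeros of $F_\pm$ are real.
\end{enumerate}
\end{thm}

Part~(iii) solves the characterisation problem of~\cite{PS} for conditions that do not mix derivatives of different orders. For other weights, the case $b=0$ is not decided by~(ii), and one must locate the eigenvalues and use~(i).

\begin{proof}
Within any fixed distance of $S$, the functions $\re^{\mu_k(x-\eta_k)}$ are bounded. By~\eqref{eqn:Lead}, the entries of the determinant $\EE$ are $\alpha_k^{r_j}\int\re^{\alpha_k\sigma(x-\eta_k)}\D\nu_j+o(1)$ there. Dominated convergence gives three facts.
\begin{enumerate}
\item[(a)] For large $|\sigma|$, the function $\EE$ is bounded within any fixed distance of $S$. Also $F_\pm$ are bounded in horizontal strips.
\item[(b)] $\EE\to\theta$ as the distance of $\sigma\in S$ from $\partial S$ tends to infinity. Also $F_\pm\to\theta$, uniformly in $\Re z$, as the depth tends to $+\infty$.
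\item[(c)] $\EE(\re^{\pm i\pi/2n}z)-F_\pm(z)\to0$ as $\Re z\to+\infty$, uniformly in horizontal strips.
\end{enumerate}
We also need a minimum modulus estimate. Let $f$ be holomorphic on $|z|\leq4\rho$, with $|f|\leq C_0$ and $|f(0)|\geq c_0>0$. Then
\begin{equation}\label{eqn:Min}
	|f(z)|\geq c\min\{1,\operatorname{dist}(z,f^{-1}(0))\}^{N}\qquad\mbox{for }|z|\leq\rho,
\end{equation}
where $c>0$ and $N$ depend only on $C_0$, $c_0$ and $\rho$. Indeed, Jensen's formula bounds the number of zeros $z_l$ in $|z|\leq2\rho$. The quotient $f_1=f/\prod_l(z-z_l)$ is bounded above by some $C_1$, is bounded below at $0$, and has no zeros in that disc. Harnack's inequality for $\log(C_1/|f_1|)$ gives~\eqref{eqn:Min}.

Suppose $\theta\neq0$. By~(b), every large $\sigma\in S$ lies within a fixed distance of a point where $|\EE|\geq|\theta|/2$. By~(a), estimate~\eqref{eqn:Min} holds for $\EE$ at all large points of $S$, with uniform constants. In the same way it holds uniformly for $F_\pm$ at all points of nonnegative depth.

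(i) Necessity is immediate from~\eqref{eqn:D}. Suppose $\Omega_A$ contains no eigenvalue. Each $s\in\Omega_{2A}$ is at distance at least $\frac12$ from the complement of $\Omega_A$. So $s^{1/n}$ is at distance at least $c|s|^{1/n-1}$ from the zeros of $\EE$, and~\eqref{eqn:Min} gives~\eqref{eqn:DE} with a larger $A$.

(ii) Consider $F_\pm(z)$ and $\EE(\re^{\pm i\pi/2n}z)$, translated by real numbers tending to $+\infty$. By~(a) and~(c), a subsequence of the translates of both functions converges locally uniformly to the same entire function. By~(b), the limit is not identically zero. Hurwitz's theorem now shows that the two functions have the same limiting depths of zeros.

If $b>0$, there are therefore zeros of $\EE$ tending to infinity with limiting depth $d>0$. The corresponding eigenvalues satisfy $\Re s\sim nd|s|^{1-1/n}$, so they enter every $\Omega_A$. If $b<0$, then $\EE$ has no large zeros in $S$, since by~(b) they would have bounded nonnegative depth. So~(i) applies. For a dissipative equation no root is oscillatory, so $F_\pm\equiv\theta$ and $b=-\infty$.

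(iii) Now $\mu_k=\alpha_k\sigma$, there is no error term in~\eqref{eqn:Lead}, and each $\nu_j$ has finite support. Hence $\EE(\sigma)=\theta+\OO(\re^{-c\sigma})$ for real $\sigma\to+\infty$. So $\theta\neq0$ is necessary, and then $b\leq0$ is necessary by~(ii). Conversely, assume both conditions. By~(b) we need only verify~\eqref{eqn:DE} at points of bounded depth. There the difference in~(c) is $\OO(\re^{-c|\sigma|})$. For $s\in\Omega_A$ the depth is at least $c|s|^{1/n-1}$, and $F_\pm$ have no zeros of positive depth. So~\eqref{eqn:Min} bounds $|F_\pm|$ below by a power of $|s|$, and~\eqref{eqn:DE} follows.

(iv) If all zeros are real, then $b\leq0$. For the converse, note that on one edge no root is oscillatory, and the edge function is $\theta$. On the other edge there are two oscillatory roots, $\alpha_k$ and $\alpha_{k'}=-\alpha_k$, labelled so that $\eta_k=1$. Write $F$ and $\beta$ for the function $F_\pm$ and the number $\beta_k^\pm$ of this edge. Then $|\re^{\beta z}|=\re^{|\beta|d}$ at depth $d$.

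As $d\to-\infty$, the function $\re^{2\beta z}F$ tends uniformly to $\theta'$, the determinant obtained from $\theta$ by exchanging $\eta_k$ and $\eta_{k'}$. The roots with $\eta=1$ form an arc of $n/2$ consecutive roots with $\alpha_k$ at one end, and the exchange rotates this arc by one step. Such a rotation permutes the columns of $\theta$ and multiplies each row by a root of unity. Hence $|\theta'|=|\theta|$.

Let $\Phi(d)$ be the mean value of $\log|F|$ along the line of depth $d$. By Jessen and Tornehave~\cite{JT}, $\Phi$ is convex, and it is affine on an open interval if and only if $F$ has no zeros in the corresponding strip. If $b\leq0$, then $\Phi=\log|\theta|$ on $[0,\infty)$. The convex function $\Phi(d)+2|\beta|d$ thus equals $\log|\theta|$ at $d=0$, and it has the same limit as $d\to-\infty$. So it is constant on $(-\infty,0]$, and $F$ has no zeros of negative depth either.
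\end{proof}

For dissipative equations we can also treat $\theta=0$, given smoothness near the endpoints.

\begin{prop}\label{prop:Formal}
Let the equation be dissipative. Suppose that, near each endpoint, each $K_j$ is the sum of a function smooth up to that endpoint and a distribution supported at it. Then each $\langle K_j,\re^{\mu_k(x-\eta_k)}\rangle$ has an asymptotic series in descending powers of $\sigma$. The problem is well-posed if and only if the determinant of these formal series is not zero.
\end{prop}

\begin{proof}
On $S$ we have $|\Re\mu_k|\geq c|\sigma|$ for large $|\sigma|$. So the part of $K_j$ away from $\eta_k$ contributes an exponentially small term. Repeated integration by parts near $\eta_k$ gives the series, uniformly in $S$. If the formal determinant is not zero, its first nonzero term gives~\eqref{eqn:DE}, in which we may take all $r_j=0$. Otherwise $\EE$ decays faster than any power, and~\eqref{eqn:DE} fails.
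\end{proof}

\section{Nonlocal problems for the heat, Schr\"odinger and Airy equations}\label{sec:Examples}

For a function $K$ of bounded variation, $K(0)$ and $K(1)$ denote the limits from inside the interval.

\subsection{The heat equation}

The problem with two nonlocal conditions was set up in~\cite[section~6]{MS}, where its well-posedness was left open. For weights of bounded variation, theorem~\ref{thm:BV}(ii) gives well-posedness when $K_1(0)K_2(1)\neq K_1(1)K_2(0)$. This is the endpoint determinant condition familiar from~\cite{Gal,DS}. For smooth weights, proposition~\ref{prop:Formal} gives the complete answer. The problem is well-posed if and only if
\[
	\det\begin{pmatrix}\sum_lK_1^{(l)}(0)\sigma^{-l}&\sum_lK_1^{(l)}(1)(-\sigma)^{-l}\\[1mm]\sum_lK_2^{(l)}(0)\sigma^{-l}&\sum_lK_2^{(l)}(1)(-\sigma)^{-l}\end{pmatrix}\neq0
\]
as a formal power series in $\sigma^{-1}$.

\subsection{The linear Schr\"odinger equation}

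\begin{prop}\label{prop:LS}
Consider $q_t=iq_{xx}$, with $\langle K,q(\cdot,t)\rangle$ and $q_x(1,t)$ prescribed.
\begin{enumerate}
\item[(i)] Let $K$ be a real function of bounded variation with $K(0)\neq0$. Let $V$ be the total variation on $(0,1)$ of the singular part of $\mathrm dK$. The problem is well-posed if $V<|K(0)|$. It is also well-posed if the total variation of $K$ on $(0,1)$ is at most $|K(0)|$, as when $K$ is nonnegative and nonincreasing.
\item[(ii)] Let $K$ be as in~(i), and suppose the singular part consists of jumps $c_1,\ldots,c_p$ at $x_1,\ldots,x_p$, where $1,x_1,\ldots,x_p$ are rationally independent. If $V>|K(0)|$, the problem is ill-posed.
\item[(iii)] Let $K=\delta_0+\psi$. The problem is well-posed if $\psi$ is real and integrable, or complex and of bounded variation. For each $\gamma\in(0,1)$, it is ill-posed for some complex $\psi\in C^\gamma[0,1]$.
\end{enumerate}
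\end{prop}

\begin{proof}
With $s=-i\la^2$, we have $\Delta=\langle K,\cos([1-x]\la)\rangle$ and $\Re s=2\Re\la\Im\la$. In every case $\theta\neq0$, so theorem~\ref{thm:BV}(i) applies. In~(i) and~(ii),
\[
	\la\Delta=K(0)\sin\la+\int_{(0,1)}\sin([1-x]\la)\D K(x).
\]
The absolutely continuous part of $\mathrm dK$ contributes $o(\cosh\Im\la)$ as $|\la|\to\infty$.

(i) Everywhere, $|\sin([1-x]\la)|\leq\cosh\Im\la$ and $|\sin\la|\geq|\sinh\Im\la|$. On the lines $\Re\la\in\pi(\mathbb Z+\frac12)$ we have $|\sin\la|=\cosh\Im\la$. If $V<|K(0)|$, the zeros therefore lie in a horizontal strip. By Rouch\'e's theorem, there is exactly one zero between consecutive lines far from the origin. That zero is real, because the zeros are symmetric under conjugation. So all but finitely many eigenvalues are imaginary.

If the whole variation is less than $|K(0)|$, the argument applies between all consecutive lines, and all zeros are real. The case of equality follows by replacing $\mathrm dK$ with $\tau\D K$, letting $\tau\uparrow1$, and using Hurwitz's theorem. For monotone $K$, the reality of the zeros is due to P\'olya~\cite{Pol}.

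(ii) By Kronecker's theorem, there are $\tau_m\to+\infty$ such that the translates of $\la\Delta$ by $\tau_m$ converge locally uniformly to
\[
	|K(0)|\cos\la-\sum_l|c_l|\cos([1-x_l]\la).
\]
This function is negative at $0$ and positive far up the imaginary axis. So it vanishes at some $id$ with $d>0$. By Hurwitz's theorem, $\Delta$ has zeros at $\tau_m+id+o(1)$, and the corresponding eigenvalues enter every $\Omega_A$.

(iii) Now $\Delta=\cos\la+\int_0^1\psi(x)\cos([1-x]\la)\D x$. The integral and its $\la$ derivative are $o(\cosh\Im\la)$. Put $\la_m^0=\pi(m+\frac12)$, and let $\psi_m$ be the value of the integral at $\la_m^0$. By Rouch\'e's theorem, the large zeros are simple and have the form $\pm\la_m$, with $\la_m-\la_m^0\to0$. Since $\Delta(\la_m^0)=\psi_m$, and the derivative is $-(-1)^m+o(1)$ between the two points,
\[
	\la_m=\la_m^0+(-1)^m\psi_m(1+o(1)).
\]
For real $\psi$ these zeros are real, by symmetry. For $\psi$ of bounded variation, $\psi_m=\OO(1/m)$, so $\Re s$ is bounded. Finally, the Weierstrass series
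\[
	\psi(x)=i\sum_{l\geq1}2^{-\gamma l}\cos([1-x]\la^0_{2^l})
\]
belongs to $C^\gamma$. By orthogonality, $\psi_m=im^{-\gamma}/2$ for $m=2^l$. Along this sequence $\Re s\sim\pi m^{1-\gamma}$, so the problem is ill-posed.
\end{proof}

\begin{rmk}
So the hypotheses of~\cite{MS} do not suffice for the Schr\"odinger equation, even for positive weights. Take $K=1$ on $(0,a)$ and $K=\frac52$ on $(a,1)$. For irrational $a$ the problem is ill-posed. For $a=\frac12$ it is well-posed, because $\la\Delta=\sin\frac\la2\,(2\cos\frac\la2+\frac32)$ has only real zeros. Part~(iii) confirms the suggestion of~\cite{MS} about adding $\delta_0$ for their class of weights, and shows that it fails for H\"older continuous ones.
\end{rmk}

\subsection{The Airy equation}

\begin{prop}
Consider $q_t+q_{xxx}=0$, and let $K$ be a complex function of bounded variation.
\begin{enumerate}
\item[(i)] If $q(1,t)$, $q_x(1,t)$ and $\int_0^1Kq\D x$ are prescribed and $K(0)\neq0$, the problem is well-posed.
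\item[(ii)] Let $q(0,t)$, $q(1,t)$ and $\int_0^1Kq\D x$ be prescribed. Suppose $K(1)\neq0$, and $K$ is absolutely continuous apart from $p\geq0$ jumps $c_l$ at interior points $x_l$. Put $W=|K(0)|+3^{-1/2}\sum_l|c_l|$. The problem is well-posed if $W<|K(1)|$. It is ill-posed if $W>|K(1)|$ and $1,x_1,\ldots,x_p$ are rationally independent.
\end{enumerate}
\end{prop}

Part~(i) is the problem whose solution is represented in~\cite{NS}.

\begin{proof}
The roots are $-1$, $\alpha$ and $\bar\alpha$, where $\alpha=\re^{i\pi/3}$. On the upper edge only $\alpha$ is oscillatory, with $\beta=i$. On the lower edge only $\bar\alpha$ is oscillatory, with $\beta=-i$.

(i) The column of the root $-1$ has $K(0)$ as its only nonzero entry, and the complementary minor is $\pm(\alpha-\bar\alpha)$. So $F_\pm\equiv\theta\neq0$, and $b=-\infty$.

(ii) Put $I(z)=K(1)-K(0)\re^{-iz}-\sum_lc_l\re^{-iz(1-x_l)}$. Then
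\[
	F_+(z)=\det\begin{pmatrix}1&\re^{-iz}&0\\0&1&1\\K(0)&\bar\alpha I(z)&\alpha K(1)\end{pmatrix}
	=i\sqrt3K(1)+(1+\bar\alpha)K(0)\re^{-iz}+\bar\alpha\sum_lc_l\re^{-iz(1-x_l)}.
\]
Up to sign, $F_-$ is obtained by replacing $i$ with $-i$ and $\bar\alpha$ with $\alpha$. Note that $\theta\neq0$ and $|1+\bar\alpha|=\sqrt3$. If $W<|K(1)|$, the constant term dominates at all depths greater than some negative number, so $b<0$. In the other case, Kronecker's theorem gives translates of $F_+$, by numbers tending to $+\infty$, that converge to a unimodular multiple of
\[
	\sqrt3|K(1)|-\sqrt3|K(0)|\re^{-iz}-\sum_l|c_l|\re^{-iz(1-x_l)}.
\]
This function is negative at $0$ and positive far down the imaginary axis. It therefore has a zero of positive depth, and $b>0$ by Hurwitz's theorem. Now apply theorem~\ref{thm:BV}(ii).
\end{proof}

\appendix
\section{Proofs of lemmata~\ref{lem:Basis} and~\ref{lem:LM}}\label{sec:App}

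The first proof uses the asymptotic diagonalisation of Birkhoff~\cite{Bir}, and integral equations of the type introduced by Levinson~\cite{Lvn}.

\begin{proof}[Proof of lemma~\ref{lem:Basis}]
Put $\sigma=s^{1/n}$, so that $|\arg\sigma|\leq\pi/2n$. For $\Re s>0$, condition~\eqref{eqn:P} prevents $\sigma\alpha_k(x)$ from being imaginary. By continuity, for all $x$ and all $\Re s\geq0$,
\begin{equation}\label{eqn:Sign}
	\Re(\sigma\alpha_k(x))\geq0\mbox{ if }\eta_k=1,\qquad\Re(\sigma\alpha_k(x))\leq0\mbox{ if }\eta_k=0.
\end{equation}
For $Y=(u,\sigma^{-1}u',\ldots,\sigma^{1-n}u^{(n-1)})^{\mathsf t}$, the equation $(s-P)u=\phi$ becomes
\begin{equation}\label{eqn:System}
	Y'=\big(\sigma H(x)+B_0(x,\sigma)\big)Y-\sigma^{1-n}a_n^{-1}\phi\,(0,\ldots,0,1)^{\mathsf t}.
\end{equation}
Here $H$ is the companion matrix of $\alpha^n-a_n^{-1}$, and $B_0$ is a polynomial in $\sigma^{-1}$ with smooth coefficients. The Vandermonde matrix $U=[\alpha_k^{j-1}]$ conjugates $H$ to $\Lambda=\operatorname{diag}(\alpha_k)$. Substituting $Y=U(I+\sigma^{-1}Q(x))Z$ gives a system with matrix
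\[
	\sigma\Lambda+B_1+\Lambda Q-Q\Lambda+\OO(|\sigma|^{-1}),
\]
where $B_1(x)$ is smooth and independent of $Q$. The $\alpha_k$ are distinct, so we can choose a smooth $Q$ that cancels the off-diagonal entries of $B_1$. For large $|\sigma|$ we obtain
\[
	Z'=\operatorname{diag}(\sigma\alpha_k+b_k)Z+\sigma^{-1}BZ+f,\qquad|b_k|+|B|\leq C,\quad|f|\leq C|\phi|.
\]

Let $E_k(x,x')=\exp\int_{x'}^x(\sigma\alpha_k+b_k)$. By~\eqref{eqn:Sign}, this is bounded whenever $x'$ lies between $\eta_k$ and $x$. The system with the conditions $Z_k(\eta_k)=c_k$ is equivalent to
\begin{equation}\label{eqn:Int}
	Z_k(x)=c_kE_k(x,\eta_k)+\int_{\eta_k}^xE_k(x,x')\big[\sigma^{-1}BZ+f\big]_k(x')\D x'.
\end{equation}
For large $|\sigma|$, the right side is a contraction in the supremum norm. So there is a unique solution, and $\|Z\|_0\leq C(|c|+\|\phi\|_0)$. Let $w_k$ be the function $u$ obtained with $\phi=0$ and $c$ the $k$th unit vector. Let $G\phi$ be the function obtained with $c=0$. The bound on $Z$ and differentiation of the equation give~(a). Part~(b) holds because $|c|\leq C\|Z\|_0\leq C\|Y\|_0$ when $\phi=0$.

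For~(c), split vectors as $Z=(Z_-,Z_+)$, according as $\eta_k=0$ or $\eta_k=1$. Take $\phi=0$, and apply~\eqref{eqn:Int} on a subinterval $[0,x]$ in place of $[0,1]$. The constants are uniform in $x$. For a solution with $Z_-(0)=0$, we find $\sup_{[0,x]}|Z|\leq C|Z_+(x)|$, and hence
\begin{equation}\label{eqn:Cone}
	|Z_-(x)|\leq C|\sigma|^{-1}|Z_+(x)|.
\end{equation}
Let $\ZZ$ be the matrix whose columns correspond to $w_1,\ldots,w_n$. Its blocks satisfy $\ZZ_{--}(0)=I$, $\ZZ_{-+}(0)=0$ and $\ZZ_{++}(1)=I$. By~\eqref{eqn:Cone} and uniqueness for the Cauchy problem, $\ZZ_{++}(x)$ is invertible and $\ZZ_{-+}\ZZ_{++}^{-1}$ is bounded. Therefore $\ZZ_{++}'=(\sigma\Lambda_{++}+\OO(1))\ZZ_{++}$, and Liouville's formula gives
\[
	|\det\ZZ(0)|=|\det\ZZ_{++}(0)|\asymp|\re^{-\kappa\sigma}|.
\]
Finally, $\det\KK w=\Delta(s)\det[w_k^{(j-1)}(0)]$, and the last determinant has modulus comparable to $|\sigma|^{n(n-1)/2}|\det\ZZ(0)|$. This proves~(c).

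In the dissipative case, $|\Re(\sigma\alpha_k)|\geq\epsilon|\sigma|$ for some $\epsilon>0$. So $|E_k(x,x')|\leq C\re^{-\epsilon|\sigma||x-x'|}$ in~\eqref{eqn:Int}. For $\phi=0$, the contraction argument then works in the norm $\sup_x\re^{\epsilon|\sigma|\min(x,1-x)}|Z(x)|$. Each derivative of $w_k$ is bounded pointwise by a power of $|s|$ times $|Z(x)|$, and~(d) follows.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:LM}]
Suppose~\eqref{eqn:P} fails. Then there are $\epsilon=\pm1$ and $\chi\in C_c^\infty(0,1)$ such that $p=a_n(i\epsilon)^n$ satisfies $c:=\max_{\operatorname{supp}\chi}\Re p>0$. We build a rapidly growing approximate solution of the transposed equation. For $\xi>0$,
\[
	P^{\mathsf t}(\re^{-i\epsilon\xi x}u)=\re^{-i\epsilon\xi x}\xi^n\Big(p+\sum_{j=1}^n\xi^{-j}Q_j\Big)u,
\]
where the differential operators $Q_j$ do not depend on $\xi$. Put $u_0=\chi\re^{p\tau}$. For $l\geq1$, define $u_l(x,\tau)$ by
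\[
	\partial_\tau u_l=pu_l+\sum_{1\leq j\leq\min(l,n)}Q_ju_{l-j},\qquad u_l(\cdot,0)=0.
\]
Each $u_l$ is $\re^{p\tau}$ times a polynomial in $\tau$ whose coefficients are smooth and supported in $\operatorname{supp}\chi$. Fix $B>m/c$ and an integer $L>m$, and put
\[
	W(x,t)=\re^{-i\epsilon\xi x}\sum_{l<L}\xi^{-l}u_l(x,\xi^nt),\qquad t_*=B\xi^{-n}\log\xi.
\]
As $\xi\to\infty$, uniformly for $0\leq t\leq t_*$,
\[
	|(\partial_t-P^{\mathsf t})W|\leq\xi^{n-L+Bc+o(1)},\qquad\|W(\cdot,t_*)\|_m\leq\xi^{m+Bc+o(1)}.
\]
Also $\|W(\cdot,t_*)\|_{L^2}=\xi^{Bc+o(1)}$. Indeed, the term with $l=0$ has this size by the definition of $c$, and the others are at most $\xi^{Bc-1+o(1)}$.

Let $q$ be the solution provided by the hypothesis for $q_0=\overline{W(\cdot,t_*)}$. Then $\|q\|_0\leq\xi^{m+Bc+o(1)}$. Since $W$ vanishes near both endpoints,
\[
	\frac{\mathrm d}{\mathrm dt}\int_0^1q(x,t)W(x,t_*-t)\D x=\int_0^1q(x,t)\big[(P^{\mathsf t}-\partial_t)W\big](x,t_*-t)\D x.
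\]
Integrate from $0$ to $t_*$, and note that $|W(\cdot,0)|=|\chi|$. We obtain
\[
	\xi^{2Bc+o(1)}=\|W(\cdot,t_*)\|_{L^2}^2\leq\xi^{m+Bc+o(1)}\big(1+\xi^{Bc-L}\big).
\]
This is false for large $\xi$, because $Bc>m$ and $L>m$.
\end{proof}

\end{document}
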